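\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\begin{document}

\title{On the Inner Product of Half-BPS States of M2-Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the inner product of the half-BPS states of $N$ M2-branes on a $\mathbb Z_k$ orbifold in the limit $N,k\to\infty$ with $\kappa=k^2/N$ fixed. In this limit the theory is conjectured to reduce to the plane-wave (BMN) matrix model with coupling $g^2=8/\kappa$. Because of monopole bubbling, a two-point function with $n$ units of flux is a sum over Young tableaux with $n$ boxes. We show that this sum equals a single $n$-fold Gaussian contour integral. The formula holds for every $n$ and every coupling, includes insertions of protected operators, and has a strong coupling expansion with infinite radius of convergence. At weak coupling the orthogonal states are the fuzzy spheres labeled by Young tableaux. At strong coupling we derive the Fock space of $11d$ gravitons, together with its cubic vertex. We work in the $\cN=4$ description of the membranes. The results extend to the ABJM theory under an assumption on its localization formula which we state.
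\end{abstract}

\tableofcontents

\section{Introduction}

Half-BPS states are among the few states of the M2-brane theory that can be followed into its dual descriptions. Sheikh-Jabbari and Sim\'on \cite{SS} built them from monopole operators of the ABJM theory \cite{ABJM}. They showed that the states with $n$ units of flux are labeled by Young tableaux with $n$ boxes and at most $N$ rows. For $N\to\infty$ the same tableaux label the fuzzy sphere vacua of the BMN model \cite{BMN} of matrix size $n$, and the $11d$ bubbling geometries. This is a matching of labels. It leaves open whether different tableaux give orthogonal states, and how spherical membranes are related to gravitons. Both questions concern the inner product.

The correspondence has been sharpened considerably. Following \cite{KSS}, Komatsu, Lee and Patel \cite{KLP1} conjectured that the BMN model at finite size and finite coupling is obtained in the limit
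\begin{equation}\label{limit}
N,k\to\infty,\qquad k^2/N\to\kappa\in(0,\infty),\qquad n\ \text{fixed}.
\end{equation}
The supersymmetric indices were matched in \cite{KLP1,index}. The work closest to ours is \cite{KLP2}. It shows that the localization measure of the $\cN=4$ membrane theory in a \emph{fixed} flux sector reduces to the perturbative BMN measure of \cite{AIOS}, and it establishes the operator dictionary. It also points out that monopole bubbling makes one operator contribute to several sectors, and explores a possible relation to BMN instantons. At finite $\kappa$ these sectors are all of the same order, so a correlator of local operators is given only by their sum. To our knowledge that sum has not been carried out.

In this note we carry it out. We obtain three results, for all $n$.
\begin{enumerate}
\item The full two-point functions have a limit, \eqref{sectors}. The form of each term is that of \cite{KLP2}. We derive it again because we need the exact relative normalization of the sectors, and bounds that justify taking the limit under the integral.
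\item The sum over sectors is the contour integral \eqref{main}. Up to an overall power it is an entire function of $1/g$. This is our main result.
\item As $g\to\infty$ the inner product becomes that of free gravitons, \eqref{fock}, with the three-point coupling \eqref{vertex}. Already for $n=2$ no single sector gives this answer.
\end{enumerate}
Our input is the finite $N$ localization formula \eqref{glue} of \cite{DFPY}, and all three results are derived from it. For the ABJM theory with $k>1$ the analogous formula is an assumption. We also do not compute instantons in the BMN path integral, so for that model \eqref{main} is a prediction of the duality, which we test at both ends of the range of couplings.

Section 2 sets up the operators and their inner product. Section 3 takes the limit using a Fermi gas, and section 4 sums over the tableaux. Section 5 compares the answer with the matrix model and with supergravity. We close with a discussion.

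\section{Half-BPS sector of the M2-brane theory}

We consider the $\cN=4$ $U(N)$ gauge theory with one adjoint and $k$ fundamental hypermultiplets. It describes $N$ M2-branes on $\mathbb C^2\times\mathbb C^2/\mathbb Z_k$, and for $k=1$ it flows to the ABJM fixed point \cite{KWY}.

\subsection{Construction of half-BPS states}

Protected Coulomb branch operators act as difference operators in $N$ variables $w_i$ \cite{DFPY,KN}. A unit monopole dressed by a polynomial $f$ is
\begin{equation}
E[f]=\sum_i f(w_i+\tfrac12)\prod_{j\ne i}A(w_i-w_j)\,e^{\partial/\partial w_i},\qquad A(u)=\frac{u+\frac12}{u}.
\end{equation}
We call $q=E[f_1]\cdots E[f_n]$ a word with letters $f_a$, and also allow linear combinations of words. The half-BPS operators are the operators of flux $n$ with the minimal dimension $kn/2$. They are generated by
\begin{equation}\label{Pdef}
P_1=E[1],\qquad P_{m+1}=\tfrac1m\,\big[P_m,E[z]\big].
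\end{equation}
Indeed, the commutator removes the unit of dimension supplied by the letter $z$, and on the moduli space $P_m$ is the $m$-th power sum of the membrane positions. For $n\le N$ the products $P_\lambda=\prod_aP_{\lambda_a}$, with $\lambda$ a partition of $n$, form a basis of the states counted in \cite{SS}. We write $\ell(\lambda)$ for the number of rows.

\subsection{The inner product at finite $N$}

Expand $q=\sum_Bq_B(w)e^{B\cdot\partial}$ in flux sectors $B\in\mathbb Z_{\ge0}^N$. Put
\begin{equation}
c_i=i\sigma_i,\qquad c_i^\pm=c_i\pm\tfrac12B_i,
\end{equation}
and evaluate $q_B$ at $w=c^-$ from now on. We picture the $i$-th row as a \emph{string} of $B_i$ \emph{boxes} at the points $c_i^-+\frac12,\dots,c_i^+-\frac12$. Then $q_B$ is a sum over paths. A path adds one box at a time, fills each string from left to right, and evaluates each letter at the box just added.

Insert $q$ in one hemisphere of $S^3$ and the conjugate of $p$ in the other. The gluing formula of \cite{DFPY} gives
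\begin{equation}\label{glue}
\langle p|q\rangle_{N,k}=\frac1{2^NN!\,Z_N}\sum_B\int d^N\sigma\;\overline{p_B}\,q_B\prod_{i<j}t_{B_i-B_j}(\sigma_{ij})\prod_i|\gamma(c_i^+)|^2 .
\end{equation}
Here $\sigma_{ij}=\sigma_i-\sigma_j$ and $Z_N$ is the partition function. The factor $t_d(s)$ is $\tanh^2\pi s$ for even $d$ and $\coth^2\pi s$ for odd $d$. All factors due to the fundamental fields depend only on $B$ and $\sigma$, and are collected in
\begin{equation}\label{gam}
\gamma(w)=\big(\Gamma(\tfrac12+w)/\sqrt{2\pi}\big)^k .
\end{equation}
Our derivation applies equally to
\begin{equation}\label{gamABJM}
\gamma(w)=k^{-kw}\,\Gamma(\tfrac12+kw)/\sqrt{2\pi},
\end{equation}
and gives the same limit. With this choice $Z_N$ is the ABJM partition function at level $k$ \cite{MP}, and for $N=1$ the norms are those of a free scalar raised to the power $kn$. That \eqref{glue} with \eqref{gamABJM} describes the ABJM monopoles for all $N$ and $k$ is the assumption mentioned in the introduction.

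Protected insertions need no separate treatment. If $b(z+\frac12)-b(z-\frac12)=z^r$, then $[E[f],\sum_ib(w_i)]=E[z^rf]$. The commutator with this neutral operator therefore maps words to sums of words, and multiplies $q_B$ by the sum of $z^r$ over the boxes. Repeating it inserts any symmetric polynomial $O$ of the boxes. We denote the result by $\langle p|O|q\rangle$.

\subsection{Shuffle functions}

We encode a word in a symmetric function of $n$ variables, as in the shuffle algebras of \cite{shuffle}:
\begin{equation}\label{R}
R_q(z)=\sum_{\pi\in S_n}\prod_af_a(z_{\pi(a)})\prod_{a<b}\zeta(z_{\pi(a)}-z_{\pi(b)}),
\end{equation}
\begin{equation}
\zeta(u)=A(u)A(-u-1)=\frac{(u+\frac12)^2}{u(u+1)}=1+\frac1{4u(u+1)} .
\end{equation}
The product of words becomes
$(R*R')(z)=\sum_{I\sqcup J}R(z_I)R'(z_J)\prod_{i\in I,j\in J}\zeta(z_i-z_j)$.
We write $z_{ab}=z_a-z_b$, and $\bar R(z)=\overline{R(-\bar z)}$ for any function.

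We need two properties of the $P_m$. Let $1_r$ be the constant function $1$ of $r$ variables. Summing the residues of $\prod_{a=1}^{r+1}\zeta(t-z_a)$, and of $t$ times this function, gives
\begin{equation}
1_r*1_1=1_1*1_r,\qquad 1_r*z-z*1_r=1_1*1_r-(r+1)1_{r+1}.
\end{equation}
So the commutator with $z$ preserves the algebra generated by the $1_r$, and this algebra contains every $R_{P_m}$. Applying the commutator repeatedly to $[R_{P_1},R_{P_m}]=0$ shows that the $R_{P_m}$ commute. The second relation and \eqref{Pdef} are the rules by which $\sum_i x_i^2\partial_i$ acts on elementary symmetric functions and on power sums. Hence the operators $e_r$ built from the $P_m$ by Newton's formulas have $R_{e_r}=1$. This is the first property.

The second is that, when all differences $z_{ab}$ are scaled to infinity,
\begin{equation}\label{trees}
R_{P_m}=m\,4^{1-m}\,\cT_m+O(|z|^{-2m+1}),\qquad \cT_m=\sum_{\text{trees}}\ \prod_{\text{edges }ab}z_{ab}^{-2},
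\end{equation}
where the sum is over spanning trees on $m$ labeled points. To see this, note that $(-1)^{m-1}P_m/m$ is the term linear in $M$ in the flux $m$ part of $(\sum_re_r)^M$. The shuffle function of that part is a sum over colorings of the variables with $M$ ordered colors, with a factor $\zeta$ for each pair of different colors. Expand in $\zeta-1$. Each connected component of a graph gives a factor divisible by $M$, so only connected graphs contribute. The leading ones are trees. A tree has $M(M-1)^{m-1}$ proper colorings, which gives \eqref{trees}.

\section{Fermi gas picture}

\subsection{Excited particles above a Fermi sea}

Define $G(w)=\Gamma(w+\frac12)^2/\Gamma(w)\Gamma(w+1)$, so that $G(w+1)=\zeta(w)G(w)$, and
\begin{equation}\label{v}
v_d(s)=-\log|G(\tfrac d2+is)|^2=\int_{\mathbb R}d\theta\,e^{i\theta s-d|\theta|/2}\,\frac{\tanh(\theta/4)}{\theta}.
\end{equation}
The cases $d=0,1$ and the recursion for $G$ give
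\begin{equation}\label{vA}
e^{-v_d(s)}=t_d(s)\prod_{m=0}^{d-1}|A(is-\tfrac d2+m)|^2 .
\end{equation}

Let $B_1,\dots,B_\ell$ be the nonzero fluxes, and let $x_j$ be the positions of the other $N-\ell$ particles. Every path gives the same factor between string $a$ and particle $j$. By \eqref{vA} its contribution to \eqref{glue} is $e^{-v_{B_a}(x_j-\sigma_a)}$. By Cauchy's identity the particles without flux form a Fermi gas \cite{MP},
\begin{equation}
Z_M[\psi]=\frac1{M!}\int d^Mx\,\prod_je^{\psi(x_j)-U(x_j)}\det W(x_i-x_j),\qquad W(x)=\frac1{2\cosh\pi x},
\end{equation}
with $U(x)=-\log|\gamma(ix)|^2$ and $Z_N=Z_N[0]$. Therefore
\begin{equation}\label{split}
\langle p|q\rangle_{N,k}=\sum_\ell\frac1{2^\ell\ell!}\sum_{B_a\ge1}\int d^\ell\sigma\;\overline{p_B}\,q_B\prod_{a<b}t_{B_a-B_b}(\sigma_{ab})\;Y_B(\sigma),
\end{equation}
where $p_B,q_B$ are now the coefficients of the rank $\ell$ theory, $\sum_aB_a=n$, and
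\begin{equation}
Y_B=\frac{Z_{N-\ell}[\psi]}{Z_N}\prod_a|\gamma(c_a^+)|^2,\qquad \psi(x)=-\sum_av_{B_a}(x-\sigma_a).
\end{equation}
We will show that there is a constant $C_{N,k}$, independent of $B$ and $\sigma$, such that in the limit \eqref{limit}
\begin{equation}\label{Ylim}
C_{N,k}^{-n}\,Y_B\longrightarrow\exp\Big(\kappa\sum_{\rm boxes}z^2+\frac12\sum_{a,b}v_{B_a+B_b}(\sigma_{ab})\Big),
\end{equation}
and that the left side is bounded by a constant times $e^{-\sum|\sigma_a|}$. The constant $C_{N,k}$ is a normalization of the monopole operators. Physically, the sea acts as a conductor, and the last term is the interaction with image charges.

\subsection{The density of the sea}

The potential is $U=k\log2\cosh\pi x$ for \eqref{gam} and $U=\log2\cosh\pi kx$ for \eqref{gamABJM}. In both cases
\[
0\le U-\pi k|x|\le ke^{-2\pi|x|},\qquad |U'|\le\pi k,\qquad |U''|\le\pi^2k^2 ,
\]
and $e^U$ is entire with $|e^{U(x+iy)}|\le e^{U(x)}$. The function $\psi$ is analytic and bounded in $|\im x|\le\frac14$, uniformly in the $\sigma_a$. Below, $c$ and $C$ are positive constants depending only on $n$ and $\kappa$.

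The grand canonical gas with one-body weight $e^u$ is a determinantal process with kernel $K=\rho/(1+\rho)$, where $\rho=e^{u/2}We^{u/2}$. Its density is $\varrho_u(x)=K(x,x)$, and we put $F(u)=\log\det(1+\rho)$. We take
\begin{equation}
u=u_0+\delta+\tau\psi,\qquad u_0=\pi k\Lambda-U,\qquad|\delta|\le1,\quad0\le\tau\le1,
\end{equation}
with $\Lambda^2$ of order $k$. We call $|x|\le\Lambda-\sqrt\Lambda$ the bulk, and its complement the edge. Let $\cL$ be the Fourier multiplier $\frac\theta{2\pi}\coth\frac\theta4$, that is,
\begin{equation}
\cL u(x)=\frac2\pi u(x)+2\,{\rm P}\!\!\int dy\,\frac{u(x)-u(y)}{\sinh^22\pi(x-y)} .
\end{equation}
We claim that
\begin{equation}\label{dens}
\varrho_u=\cL u+O(e^{-c\sqrt\Lambda})\ \ \text{in the bulk},\qquad\int_{\rm edge}\varrho_u=O(k\Lambda).
\end{equation}

The kernel $W$ is the reproducing kernel of the Hardy space of the strip $|\im x|<\frac14$. Hence $\varrho_u(x_0)=e^{u(x_0)}\sup_\varphi|\varphi(x_0)|^2/\|\varphi\|_u^2$, where $\varphi$ runs over that space and
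\[
\|\varphi\|_u^2=\int dx\,\big(|\varphi(x+\tfrac i4)|^2+|\varphi(x-\tfrac i4)|^2+e^u|\varphi|^2\big).
\]
Let $\log\cE$ be the analytic function in $0<\im x<\frac14$ whose real part is the Poisson extension of $u/2$ on the real axis and $0$ on the upper line. The Cauchy--Riemann equations give $\cE=e^{u/2+i\vartheta}$ on the real axis, and we may take $\vartheta=\pi\int_{x_0}^x\cL u$. Put $\cE^*(x)=\overline{\cE(\bar x)}$. Apply Cauchy's theorem to $\varphi\cE/\sinh2\pi(x-x_0)$ in the upper half of the strip and to $\varphi\cE^*/\sinh2\pi(x-x_0)$ in the lower half. The difference is
\begin{equation}\label{repro}
e^{u(x_0)/2}\varphi(x_0)=\int dx\left[\frac{2e^{u/2}\varphi\sin\vartheta}{\sinh2\pi(x-x_0)}+\frac{(\varphi\cE)(x+\frac i4)+(\varphi\cE^*)(x-\frac i4)}{\cosh2\pi(x-x_0)}\right].
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{upper}
\varrho_u(x_0)\le I_u\equiv\frac2\pi+\int dx\,\frac{4\sin^2\vartheta}{\sinh^22\pi(x-x_0)}\le C\Big(1+\sup_{|x-x_0|\le1}|\cL u|\Big).
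\end{equation}
Together with $\varrho_u\le e^u/2$, this proves the edge estimate.

For a lower bound set $\tilde u=u+e^{\sqrt\Lambda/2-\Lambda}\cosh x$. Then $e^{-\tilde u}$ is analytic in the strip, and at most $e^{-k}$ in modulus on its boundary. Build $\cE$ from $\tilde u$ and take
\[
\varphi=\frac{i\,(1/\cE-1/\cE^*)}{\sinh2\pi(x-x_0)},
\]
continued to the whole strip by $\cE\cE^*=e^{\tilde u}$. This is admissible, because $1/\cE$ and $\cE^2e^{-\tilde u}$ are bounded in the upper half by the Phragm\'en--Lindel\"of principle. Direct evaluation gives $\|\varphi\|^2_{\tilde u}=I_{\tilde u}+O(e^{-k})$ and $e^{\tilde u(x_0)/2}\varphi(x_0)=\cL\tilde u(x_0)$. Equation \eqref{repro} for this $\varphi$ gives $\cL\tilde u(x_0)=I_{\tilde u}+O(e^{-k})$. Since $\tilde u\ge u$,
\[
\varrho_u(x_0)\ge e^{u(x_0)-\tilde u(x_0)}\big(\cL\tilde u(x_0)-O(e^{-k})\big).
\]
Within a distance $\sqrt\Lambda/4$ of a bulk point, $\tilde u-u$ and $\cL(\tilde u-u)$ are $O(e^{-\sqrt\Lambda/4})$. So $I_u-I_{\tilde u}=O(e^{-c\sqrt\Lambda})$, the two bounds agree, and \eqref{dens} follows.

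\subsection{Integrating out the sea}

Let $u_+=\max(u_0,0)$ and $\epsilon=\varrho_{u_0}-\cL u_+$. The function $\epsilon$ is even, it is exponentially small outside $||x|-\Lambda|\le\sqrt\Lambda$, and $\int|\epsilon|=O(k\Lambda)$. Choose $\Lambda$ so that the mean particle number at $u_0$ is $N$. Then $N=2k\Lambda^2+O(k\Lambda)$, so $k/2\Lambda^2\to\kappa$. If $\Pi_\tau(M)$ is the probability of $M$ particles in the ensemble $u_0+\tau\psi$, then
\begin{equation}\label{Ygc}
Y_B=\frac{\Pi_1(N-\ell)}{\Pi_0(N)}\;e^{F(u_0+\psi)-F(u_0)}\prod_ae^{\pi k\Lambda}|\gamma(c_a^+)|^2 .
\end{equation}
We first assume that all $|\sigma_a|\le\Lambda/2$.

\paragraph{Fluctuations.}
Split $\psi=\psi_b+\psi_e$ into its bulk and edge parts. The variance of $\sum_j\psi(x_j)$ is $V(\tau)=\partial_\tau^2F$. By \eqref{dens},
$\int_0^\tau{\rm Cov}(\psi_b,\psi)=\tau\int\psi_b\cL\psi+o(1)$.
On the edge $\psi=O(\Lambda^{-2})$, so ${\rm Var}\,\psi_e\le\int\psi_e^2\varrho=O(1/\Lambda)$. The Cauchy--Schwarz inequality gives $\int_0^1V\le C+C(\Lambda^{-1}\int_0^1V)^{1/2}$. Thus $\int_0^1V$ is bounded and the edge contributes $o(1)$. Using \eqref{v} to evaluate $\int\psi\cL\psi$,
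\begin{equation}
F(u_0+\psi)-F(u_0)=\int\psi\,\varrho_{u_0}+\frac12\sum_{a,b}v_{B_a+B_b}(\sigma_{ab})+o(1).
\end{equation}

\paragraph{Mean field.}
By \eqref{v}, $\int v_B(x-\sigma)\,\cL u_+\,dx$ is the Poisson integral $\mathcal Pu_+$ in the right half-plane, evaluated at $w=\frac B2+i\sigma$. Moreover,
\begin{equation}\label{Phi}
\pi k\Lambda+\log|\gamma(w)|^2-\mathcal Pu_+(w)=\Phi(w)+o(1),\qquad\Phi(w)=k\re\int_0^w\log(\Lambda^2+y^2)\,dy,
\end{equation}
uniformly in $\re w\ge0$. The reason is that both functions are harmonic, their boundary values differ by $O(ke^{-2\pi\Lambda})$, and their difference vanishes at infinity by Stirling's formula. Since $v_B(s)=B/4s^2+O(s^{-4})$ and $\epsilon$ is even,
\[
\int v_B(x-\sigma)\epsilon(x)\,dx=B\beta+O\big((1+\sigma^2)/\Lambda\big),\qquad\beta=\int v_1\epsilon=O(\Lambda).
\]
Finally,
\begin{equation}\label{Phi2}
\Phi(\tfrac B2+i\sigma)-kB\log\Lambda=-\pi k(|\sigma|-\Lambda)_++k\int_0^{B/2}\log\Big|1+\frac{(y+i\sigma)^2}{\Lambda^2}\Big|\,dy .
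\end{equation}
At fixed $\sigma$ this tends to $\kappa(B^3/12-B\sigma^2)=\kappa\sum z^2+\kappa B/12$, where the sum is over the string. It is at most $C-c\sigma^2$ for $|\sigma|\le\Lambda/2$, and at most $-ck-|\sigma|$ for $|\sigma|\ge\Lambda/2$. We set $C_{N,k}=\Lambda^ke^{\kappa/12-\beta}$.

\paragraph{Fixing $N$.}
The particle number is a sum of independent Bernoulli variables, with variance $s^2=\int\partial_\delta\varrho$. Since $\psi$ is bounded, $s$ changes only by bounded factors within our family of ensembles. The function $\partial_\delta\varrho(x)=[K(1-K)](x,x)$ is positive, and a shift $\delta$ changes it by at most a factor $e^{|\delta|}$. By \eqref{dens} it is therefore of order one in the bulk, and $c\Lambda\le s^2\le C\Lambda^3$. The mean number changes with $\tau$ at the rate
$\int\psi\,\partial_\delta\varrho=O(1+s^2/\Lambda^2)=o(s)$.
This holds for every $\delta$. Taking differences in $\delta$ shows that the variances at $\tau=0$ and $\tau=1$ are asymptotically equal. The local limit theorem for Bernoulli sums gives $\Pi_1(N-\ell)/\Pi_0(N)\to1$ and $\Pi_0(N)\ge c/s$. This proves \eqref{Ylim} and its bound when all $|\sigma_a|\le\Lambda/2$.

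\paragraph{Large $\sigma$.}
For any $u=u_0+\psi$, with arbitrary $\sigma_a$, the function
\[
H(w)=\log\Big\langle\prod_j|G(w-ix_j)|^2\Big\rangle_u
\]
is subharmonic and nonpositive in $\re w>0$. At $w=i\sigma$ the product is $\prod_j\tanh^2\pi(\sigma-x_j)$, whose average is $2\varrho_u(\sigma)e^{-u(\sigma)}$. By \eqref{upper} and $\varrho_u\le e^u/2$, this is at most $k^Ce^{-u_+(\sigma)}$. The maximum principle gives $H\le C\log k-\mathcal Pu_+$ everywhere. Adding the strings one at a time, \eqref{Ygc} and \eqref{Phi} give $Y_B\le k^C\exp\sum_a\Phi(c_a^+)$. If some $|\sigma_a|\ge\Lambda/2$, the factor $e^{-ck}$ from \eqref{Phi2} beats $k^Ce^{n|\beta|}$. This completes the proof of \eqref{Ylim} and its bound.

\subsection{Flux sectors as residues}

For a symmetric function $\omega(z)$, let $\Res_B\omega$ be the limit of $\omega\prod(z'-z-1)$ as the variables tend to the boxes of $B$. The product is over neighboring boxes $z,z'$ of each string, with $z'$ on the right.

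An ordering in \eqref{R} contributes to $\Res_BR_q$ only if it runs through each string from left to right. So $\Res_BR_q$ and $q_B$ are sums over the same paths, with the same letters. Exchanging two consecutive steps on different strings multiplies both terms by the same factor, because $A(u)A(-u-1)=\zeta(u)$. The ratio $\Res_BR_q/q_B$ is therefore independent of $q$, and we evaluate it on the path which fills the strings one after another.

On this path, two strings $a<b$ contribute to $q_B$ a factor of modulus $\prod_{m=0}^{B_a+B_b-1}|A(c_a^--c_b^++m)|$. They contribute to $\Res_BR_q$ the product of $\zeta(y-y')$ over their boxes, and its modulus squared cancels the corresponding factors in $1/\prod\zeta$. A single string contributes to $\Res_B[\bar R_pR_q/\prod\zeta]$ the factor $4^{1-B_a}/\prod_{d=1}^{B_a-1}\zeta(d)=4^{-B_a}\pi/G(B_a)$. Combining these factors with \eqref{vA}, \eqref{split} and \eqref{Ylim}, the limit $\langle p|q\rangle=\lim C_{N,k}^{-n}\langle p|q\rangle_{N,k}$ is
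\begin{equation}\label{sectors}
\langle p|q\rangle=4^n\sum_\ell\frac1{\ell!}\sum_{B_a\ge1}\int_{i\mathbb R}\prod_{a=1}^\ell\frac{dc_a}{2\pi i}\;\Res_B\left[\frac{\bar R_p\,R_q\;e^{\kappa\sum z_a^2}}{\prod_{a\ne b}\zeta(z_{ab})}\right].
\end{equation}
The next section shows that the rational part of this integrand has no poles on the contour. It is then polynomially bounded, so dominated convergence applies.

\section{Summing over Young tableaux}

Our main result is the following. For $p=E[f_1]\cdots E[f_n]$ and $q=E[h_1]\cdots E[h_n]$,
\begin{equation}\label{main}
\boxed{\;\langle p|q\rangle=4^n\sum_{\pi\in S_n}\int\prod_{a=1}^n\frac{dz_a}{2\pi i}\,e^{\kappa z_a^2}\,\bar f_a(z_a)\,h_{\pi(a)}(z_a)\prod_{\substack{a<b\\ \pi(a)>\pi(b)}}S(z_{ab})\;}
\end{equation}
where the contours are vertical lines with $\re z_a-\re z_{a+1}>1$, and
\begin{equation}
S(u)=\frac{\zeta(-u)}{\zeta(u)}=1+\frac1{2(u-1)(u+\frac12)^2}.
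\end{equation}
This is Wick's theorem for particles with two-body scattering phase $S$, the structure function of the affine Yangian of $\mathfrak{gl}_1$. Equivalently, the sum over $\pi$ is $\prod_a\bar f_a(z_a)\,R_q(z)/\prod_{a<b}\zeta(z_{ab})$ times the Gaussian. An insertion $O$ multiplies the integrand by $O(z)$.

Identities between ordered contours and sums over strings are familiar from the attractive Bose gas \cite{HO,BC} and from Eisenstein series \cite{KO}, and we borrow the contour shifting method from there. The point to control here is the double pole at $u=-\frac12$.

\subsection{Proof of the formula}

We use induction on $n$. We allow the letters $h_a$ to be holomorphic and polynomially bounded in a sufficiently large half-plane $\re z>-D$. Write $R=r/\prod_{a\ne b}(z_{ab}-1)$. The function $r$ is holomorphic, because the poles at $z_a=z_b$ cancel by symmetry.

\paragraph{Zeros of $r$.}
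Suppose that the boxes of two strings differ by half-odd integers, and that $m$ pairs of them are at distance $\frac12$. Then $r$, restricted to the strings, vanishes on this hyperplane to order at least $2\lfloor m/2\rfloor$. Indeed, consider three boxes $y,\,y+\frac12,\,y+1$. In every contributing ordering $y$ precedes $y+1$. So either $y$ precedes $y+\frac12$, or $y+\frac12$ precedes $y+1$. Both cases give the double zero of $\zeta$ at $-\frac12$. The $m$ pairs form a chain, which contains $\lfloor m/2\rfloor$ such triples with no pair in common.

The function in brackets in \eqref{sectors} is
\begin{equation}\label{omega}
\bar r_p\,r_q\,e^{\kappa\sum z_a^2}\prod_{a\ne b}\frac{z_{ab}}{(z_{ab}-1)(z_{ab}+\frac12)^2}.
\end{equation}
On two strings the factors $z_{ab}/(z_{ab}-1)$ telescope to
\begin{equation}\label{cauchy}
\frac{(c_a^+-c_b^+)(c_a^--c_b^-)}{(c_a^+-c_b^-)(c_a^--c_b^+)},
\end{equation}
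which is regular for imaginary $c_a-c_b$. The remaining denominators vanish on the contour only at $c_a=c_b$ with $B_a-B_b$ odd, and there they have order $2m$. In that case $m=2\min(B_a,B_b)$ is even, so the zeros of $\bar r_pr_q$ cancel them. This proves the regularity used in section 3.4.

\paragraph{Removing one letter.}
Let $p=p'E[f]$. Then \eqref{omega} equals $\sum_jT(y;z_j)$, where $y$ denotes the variables other than $z_j$ and
\begin{equation}
T(y;z)=\frac{\bar R_{p'}(y)\,e^{\kappa\sum y_a^2}}{\prod_{a\ne b}\zeta(y_{ab})}\cdot\frac{e^{\kappa z^2}\bar f(z)\,R_q(y,z)}{\prod_a\zeta(y_a-z)} .
\end{equation}
In terms of $\bar r_{p'}(y)\,r_q(y,z)$, the rational factors are those of \eqref{omega} for the $y$'s, multiplied up to sign by
\begin{equation}\label{zfac}
\prod_a\frac{y_a-z}{(y_a-z-1)(y_a-z+\frac12)^2}.
\end{equation}
There is no pole at $z=y_a+1$. So in $\Res_BT$ the variable $z$ must be the leftmost box of its string. Let $B_a,c_a$ now describe the strings formed by the $y$'s. There are two kinds of terms in \eqref{sectors}:
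\begin{itemize}
\item[(i)] $z$ is a string by itself, integrated over $\re z=0$;
\item[(ii)] $z=c_b^--\frac12$ extends string $b$. The extended string is centered on the imaginary axis, so $\re c_b=\frac12$.
\end{itemize}

In a term (ii) we move $c_b$ to the imaginary axis. We must check that there is no pole in $0\le\re c_b\le\frac12$. For another string $a$, the simple factors in \eqref{zfac} multiply \eqref{cauchy} by $(c_a^+-c_b^-)/(c_a^--c_b^-)$. The only pole left is at $c_b-c_a=-(B_a+B_b)/2$, outside the strip.

The squared factors can vanish only at $c_b-c_a=0$ or $\frac12$. Let $m$ count the pairs at distance $\frac12$ among the $y$'s of strings $a$ and $b$. Let $\delta_\pm=1$ if $z\pm\frac12$ is a box of string $a$, and $\delta_\pm=0$ otherwise. The denominator vanishes to order $2m+2\delta_-$, and the numerator to order at least
\[
2\lfloor m/2\rfloor+2\lfloor(m+\delta_++\delta_-)/2\rfloor .
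\]
We have $\delta_-\le\delta_+$, because $z$ lies to the left of the last box of $a$. If $\delta_-=0$ and $\delta_+=1$, the two orders agree for every $m$. If $\delta_-=\delta_+$, they agree provided $m$ is even. This holds, because either string $b$ or its extension is concentric with string $a$. Pairs of strings not involving $b$ are regular as before. So no pole is met, and the Gaussian controls the region at infinity.

Now all the strings of $y$'s are centered on the imaginary axis. Consider term (i) as a function of $z$. The simple factors in \eqref{zfac} telescope and leave one pole for each string, at $z=c_b^--\frac12$. The double poles at $z=y_a+\frac12$ are canceled by zeros of $r_q$, except at $z=c_b^+$, which lies in the right half-plane. Moving the $z$ contour far to the left therefore adds exactly the terms (ii), with the sign used in our definition of $\Res_B$. We conclude that
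\begin{equation}
\langle p'E[f]\,|\,q\rangle=\langle p'|q'\rangle,\qquad R_{q'}(y)=4\int_{\re z\ll0}\frac{dz}{2\pi i}\,\frac{e^{\kappa z^2}\bar f(z)\,R_q(y,z)}{\prod_a\zeta(y_a-z)} .
\end{equation}

By \eqref{R}, the ratio $R_q(y,z)/\prod_a\zeta(y_a-z)$ is a sum over $i$ of $h_i(z)$ times a word in the $y$'s. The letters of this word are $h_j(y)$ for $j<i$ and $h_j(y)S(y-z)$ for $j>i$. They are holomorphic for $\re y>\re z+1$, so the induction continues with the next contour further to the right. After $n$ steps we obtain \eqref{main} with widely separated contours. These can be brought to any separation greater than one.

\subsection{Analyticity in the coupling}

Let the letters be homogeneous, with total degree $d$. After the substitution $z=\xi/\sqrt\kappa$, the quantity $\kappa^{(n+d)/2}\langle p|q\rangle$ depends on $\kappa$ only through
\begin{equation}
S=1+\frac{\kappa^{3/2}}{2(\xi_{ab}-\sqrt\kappa)(\xi_{ab}+\frac12\sqrt\kappa)^2}.
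\end{equation}
If the $\xi$ contours are a distance $D$ apart, the integral is holomorphic for $|\sqrt\kappa|<D$. Since $D$ is arbitrary, it is an entire function of $\sqrt\kappa$. The strong coupling expansion thus converges for every value of the coupling.

\section{Half-BPS states in dual descriptions}

\subsection{Plane-wave matrix theory perspective}

Weak coupling is $\kappa\to\infty$. Here the natural states are $|\lambda\rangle=\prod_je_{\lambda'_j}$, where the $\lambda'_j$ are the column lengths of $\lambda$. Since $R_{e_r}=1$ has no poles, $e_r$ adds one box to each of $r$ different rows. So $|\lambda\rangle$ has components only in the sectors $\nu\le\lambda$ of the dominance order. A single path reaches $\nu=\lambda$. By \eqref{vA} and \eqref{Ylim}, that sector contributes to the norm
\begin{equation}\label{AIOS}
\frac1{|{\rm Aut}\,\lambda|}\int\prod_a\frac{d\sigma_a\,e^{\kappa\lambda_a(\lambda_a^2-1)/12-\kappa\lambda_a\sigma_a^2}}{2G(\lambda_a)}\prod_{a<b}\prod_J\frac{(J^2+\sigma_{ab}^2)((J+1)^2+\sigma_{ab}^2)}{((J+\frac12)^2+\sigma_{ab}^2)^2}.
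\end{equation}
Here $J$ runs from $|\lambda_a-\lambda_b|/2$ to $(\lambda_a+\lambda_b)/2-1$, and ${\rm Aut}\,\lambda$ permutes equal rows.

Up to a constant, \eqref{AIOS} is the localization integral of \cite{AIOS} for the vacuum $\lambda$, in which instantons are neglected. In the conventions of the second paper in \cite{AIOS}, the eigenvalues are $2\sigma_a$, the protected field $\phi$ has eigenvalues $4z$, and
\begin{equation}
g^2=8/\kappa=8N/k^2 .
\end{equation}
This is the fixed sector match of \cite{KLP2}.

Relative to \eqref{AIOS}, a sector $\nu<\lambda$ is weighted by $e^{-2S_{\lambda\nu}}$, up to powers of $g$, where
\begin{equation}
S_{\lambda\nu}=\frac1{3g^2}\Big(\sum_a\lambda_a^3-\sum_a\nu_a^3\Big).
\end{equation}
The BMN superpotential in the vacuum $\lambda$ is $\frac13\sum_a\lambda_a(\lambda_a^2-1)$, so $S_{\lambda\nu}$ is the action of the instanton between the two vacua. Such instantons are also governed by the dominance order \cite{inst}. It follows from these weights that the normalized states $|\lambda\rangle$ are orthogonal up to exponentially small terms. Their protected expectation values agree with \cite{AIOS} to all orders in $g^2$.

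\subsection{$11d$ supergravity perspective}

Strong coupling is $\kappa\to0$, and all sectors now matter. Let $O$ be homogeneous of degree $d$. Since the inner product is Hermitian, we may assume $\ell(\lambda)\ge\ell(\mu)$. We will show that
\begin{equation}\label{power}
\langle P_\lambda|O|P_\mu\rangle=O\big(\kappa^{\ell(\lambda)/2-\ell(\mu)-d/2}\big),
\end{equation}
and that for $\ell(\lambda)=\ell(\mu)=\ell$
\begin{equation}\label{fock}
\langle P_\lambda|O|P_\mu\rangle=\delta_{\lambda\mu}\,|{\rm Aut}\,\lambda|\int\prod_{a=1}^\ell\frac{2\,d\sigma_a}\pi\,e^{-\kappa\lambda_a\sigma_a^2}\;O+O\big(\kappa^{(1-\ell-d)/2}\big).
\end{equation}
In the integral, $O$ is evaluated with $\lambda_a$ of its arguments equal to $i\sigma_a$. We will also find
\begin{equation}\label{vertex}
\langle P_aP_b|P_{a+b}\rangle=\frac2\pi\sqrt{ab}+O(\sqrt\kappa).
\end{equation}

\paragraph{Power counting.}
Use \eqref{main} in the form containing $R_q$, and scale the contours as $\kappa^{-1/2}$. The letters of $P_\lambda$ have total degree $n-\ell(\lambda)$. At leading order $\zeta\to1$, and by \eqref{trees} $R_{P_\mu}$ becomes a sum over forests with $n-\ell(\mu)$ edges. This gives \eqref{power}.

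\paragraph{Commutators become residues.}
Apart from the letters of $P_\lambda$, the leading integrand is symmetric and has poles only at $z_a=z_b$. The two terms of the commutator \eqref{Pdef} place the new variable immediately to the left and to the right of those of $P_m$. Since the letter $f(z)=z$ has $\bar f(z)=-z$, a factor $P_m$ acts on its block of $m$ variables as
\begin{equation}
\mathcal I_1=\int\frac{dz}{2\pi i},\qquad\mathcal I_{m+1}=\frac1m\,\mathcal I_m\oint\frac{z\,dz}{2\pi i},
\end{equation}
where the contour surrounds the $m$ earlier variables of the block.

The functional $\mathcal I_m$ vanishes on a term unless the edges inside the block connect it. This follows by induction. At fixed $z$ the earlier variables must be connected among themselves, and the $z$ integral then requires an edge from $z$ to one of them. So the forest contains a spanning tree of each block. For $\ell(\lambda)=\ell(\mu)$ this uses up all of its edges. Hence $\lambda=\mu$, and there are $|{\rm Aut}\,\lambda|$ ways to match trees with blocks.

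It remains to show, for a symmetric holomorphic $\Psi$ with Gaussian decay, that
\begin{equation}\label{block}
\mathcal I_m[\cT_m\Psi]=\frac1m\int\frac{dy}{2\pi i}\,\Psi(y,\dots,y).
\end{equation}
This is trivial for $m=1$. For $m+1$ variables, only trees in which the last variable $z$ is a leaf contribute. They sum to $\cT_m(y)\sum_a(z-y_a)^{-2}$. The $z$ integral replaces $\Psi$ by the symmetric function $\sum_a\partial_z(z\Psi)|_{z=y_a}$. If $\Psi_0(y)$ is the value of $\Psi$ on the diagonal, this function equals $m\,(\Psi_0+y\Psi_0'/(m+1))$ there. The induction hypothesis and an integration by parts give \eqref{block} for $m+1$. With \eqref{trees}, each block contributes $4^m\cdot m4^{1-m}/m=4$ times $\int dy/2\pi i$. This proves \eqref{fock}.

For \eqref{vertex} the tree consists of a tree on each of the two blocks and one edge between them. Then \eqref{block} leaves
\[
4(a+b)\int\frac{dy\,dy'}{(2\pi i)^2}\,\frac{e^{\kappa(ay^2+by'^2)}}{(y-y')^2}=\frac2\pi\sqrt{ab},\qquad\re y>\re y',
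\]
where we used $(y-y')^{-2}=\int_0^\infty t\,e^{-t(y-y')}dt$.

\paragraph{Interpretation.}
Equation \eqref{fock} describes identical bosons, with one species for each positive momentum $m$. All $m$ boxes of a particle sit at one point, which has the Gaussian distribution of a point mass $m/g^2$ in the plane-wave potential. Normalized states with different particle numbers have overlaps $O(g^{-3|\ell(\lambda)-\ell(\mu)|/2})$. This is the gas of gravitons found at strong coupling in \cite{KMPVZ}, where the existence of threshold bound states of D0-branes was assumed. On the membrane side we did not need such an assumption.

\paragraph{Two units of flux.}
The case $n=2$ checks \eqref{fock} directly against \eqref{sectors}. Here $R_{P_2}=1/(2(z_{12}^2-1))$, and the sectors $(2)$ and $(1,1)$ give
\begin{equation}
\langle P_2|P_2\rangle=\sqrt{\frac\pi{2\kappa}}\left[\frac{16\,e^{\kappa/2}}{9\pi}+\frac1{2\pi^2}\int_{\mathbb R}\frac{s^2e^{-\kappa s^2/2}\,ds}{(s^2+\frac14)^2(s^2+1)}\right].
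\end{equation}
At $\kappa=0$ the bracket is $\frac{16}{9\pi}+\frac2{9\pi}=\frac2\pi$, as required. The graviton of momentum two has weight $8/9$ in the sector of the irreducible fuzzy sphere and $1/9$ in that of the trivial vacuum. Similarly, since $R_{P_1^2}=2+R_{P_2}$,
\begin{equation}
\langle P_1^2|P_2\rangle=\sqrt{\frac\pi{2\kappa}}\left[\frac{16\,e^{\kappa/2}}{9\pi}-\frac2{\pi^2}\int_{\mathbb R}\frac{s^2(s^2+\frac34)\,e^{-\kappa s^2/2}\,ds}{(s^2+\frac14)^2(s^2+1)}\right].
\end{equation}
The two sectors cancel at order $\kappa^{-1/2}$. The $1/s^2$ tail of the integrand then leaves $2/\pi$, in agreement with \eqref{vertex}.

\section{Discussion}

We have determined the inner product on the half-BPS states of \cite{SS}, and their protected matrix elements, in the limit \eqref{limit}. A single contour integral gives them for all fluxes and couplings. It shows that the fuzzy sphere states are orthogonal only as $g\to0$, and that the orthogonal states at $g\to\infty$ are multi-graviton states. Monopole bubbling connects the two bases. The same formula turns the sum over instanton-like sectors into a convergent expansion around supergravity.

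Two steps remain. The first is to derive \eqref{glue} with \eqref{gamABJM} from the ABJM Lagrangian, which would remove our assumption for $k>1$. The second is to compute the instanton terms in the BMN path integral. They should equal the terms with $\nu<\lambda$ in \eqref{sectors}, and this would test the conjecture of \cite{KLP1} beyond perturbation theory at finite coupling.

It would also be interesting to keep $k$ finite. The particles then explore the whole Fermi sea, and its edges can no longer be absorbed into a normalization. An analogue of \eqref{main} in that regime would extend the large $N$ correlators of \cite{MPW}, and could give a closed form for the perturbative correlators studied in \cite{GA}.

\end{document}
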